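# Fiduciary bandits via one potential and one random delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahar, Ben-Porat, Leyton-Brown and Tennenholtz showed that a recommender can be ex-ante individually rational and incentive compatible while approaching the best welfare that individual rationality allows. We give a short, self-contained proof. Optimality follows from one drift identity. Incentive compatibility follows from starting exploration at a single secret geometric time. The proof also improves the bound on the total welfare loss from $O(KH^3/(\xi\gamma))$ to $O(KH^2+H^2/(\xi\gamma))$.

## 1. Model and result

We use the model of [1]. There are $K\ge2$ arms with independent rewards $X_i\in\{0,\dots,H\}$, drawn once from known distributions. Their means satisfy $\mu_1>\mu_2\ge\dots\ge\mu_K$, and arm 1 is the default. (The strict inequality is explicit in [1, §4]. The appendix shows that [1, §3] needs it too.)

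In round $t$ a mechanism recommends an arm $A_t$. A new agent pulls it, and the mechanism sees the reward. The welfare is
$$SW_n=\frac1n\sum_{t=1}^n \mathbb E X_{A_t}.$$

Let $m_i$ be the mechanism's posterior mean for arm $i$ at the start of the current round. It equals $X_i$ if arm $i$ has been pulled, and $\mu_i$ otherwise. A mechanism is:

- **ex-ante individually rational (EAIR)** if the lottery $p$ from which it draws $A_t$ always satisfies $\sum_i p_im_i\ge m_1$;
- **incentive compatible (IC)** if $\mathbb E[(X_i-X_j)\mathbf 1\{A_t=i\}]\ge0$ for all $t,i,j$.

Thus each agent knows the priors, the mechanism, her round and her recommendation. A mechanism may keep private random variables. We check EAIR conditionally on these, which by averaging implies EAIR conditionally on the history alone.

Put
$$X^*=\max_k X_k,\qquad Y=\max_{k<K}X_k,\qquad \Delta=\mathbb E(\mu_K-Y)^+ .$$
By independence, $\Delta>0$ is equivalent to Assumption 1 of [1], which says that $\Pr(X_i<\mu_j)>0$ whenever $i<j$.

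**Theorem.** There is a number $V$ such that the following hold for every $n$.

**(a)** Every EAIR mechanism has $SW_n\le V$.

**(b)** An explicit EAIR mechanism has $SW_n\ge V-KH^2/n$.

**(c)** If $\Delta>0$, an explicit EAIR and IC mechanism has $SW_n\ge V-(3K+1/\Delta)H^2/n$.

The two mechanisms do not depend on $n$. They and $V$ can be computed in $O(2^KK^2H)$ arithmetic operations.

### Previous results

Bahar et al. [1] prove (a). They prove (b) with error $O(KH^2/n)$ for their mechanism FEE, computed in time $O(2^KK^2H^2)$. Their Theorem 3 states (c), for a mechanism IC-FEE, with error $O(KH^3/(n\xi\gamma))$. Here $\xi,\gamma>0$ satisfy
$$\Pr(X_k<\mu_i-\xi\text{ for all }k\ne i)>\gamma\quad\text{for every }i.$$
Taking $i=K$ gives $\xi\gamma\le\Delta\le H$. Hence $(3K+1/\Delta)H^2\le4KH^3/(\xi\gamma)$, so our bound implies theirs.

The proof in [1] has four stages:

1. Build an auxiliary goal Markov decision process (GMDP), and reduce its policy space by two inductions.
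2. Decompose lotteries by a mass-shifting procedure.
3. Pass from an arbitrary mechanism to the GMDP, through two modified mechanisms (one with an oracle) and a second GMDP.
4. Obtain IC by splitting time into phases and hiding one explorer in each, following Mansour, Slivkins and Syrgkanis [3].

The same authors' later work [2] gives an $O(K\log K)$ algorithm for stochastically ordered priors. It keeps the GMDP and the technique of [3]. For general priors and a constant default reward, it uses linearity to obtain an $O(2^KK^2)$ dynamic program over sets of arms. I know of no other proof of the general theorem.

### What is new

- **No auxiliary process.** We define a regret potential on the actual run of a mechanism. Its one-line drift formula gives both welfare bounds, so no policies or mechanisms need to be transformed.
- **No phases.** The IC mechanism waits for one random time and then explores at full speed. Each non-default arm is recommended non-greedily at most once, so this one delay hides all exploration. The cost of incentives is therefore added to the exploration time instead of multiplying it.

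The use of dynamic programming, the two-arm lotteries, the two stages of exploration and the greedy warm-up come from [1]. Paying for exploration with exploitation goes back to [3, 4]. Certifying optimality by a submartingale is standard in stochastic control. We use no result from these papers.

Sections 2–4 are the whole proof. Section 5 shows that it also covers FEE itself. Part (c) concerns a different mechanism from IC-FEE. The appendix shows that IC-FEE, with its stated phase length, can fail to be IC.

## 2. The potential, and proof of (a)

EAIR forces $A_1=1$. Let $x$ be the observed value of $X_1$, and let $U$ be the current set of unpulled arms. Call the state **locked** if no observed reward exceeds $x$, and **open** otherwise. An open state stays open.

For fixed $x$, define
$$q_i=\Pr(X_i\le x),\qquad g(U)=\mathbb E\max_{i\in U}(X_i-x)^+,\qquad g(\emptyset)=0.$$
Let $P(U)$ be the set of lotteries $p$ on $U$ with $\sum_i p_i\mu_i\ge x$. In particular, $P(\emptyset)=\emptyset$. Define
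$$
L(U)=\begin{cases}
g(U)&\text{if }P(U)=\emptyset,\\[2pt]
\displaystyle\min_{p\in P(U)}\sum_{i\in U}p_i\,q_i\,L(U\setminus\{i\})&\text{otherwise.}
\end{cases}\tag{1}
$$
Since $g$ is monotone and $q_i\le1$, induction gives $0\le L\le g$. In the second case, let $p^U$ be a minimizer.

Let $\Phi_t=L(U)$ if the state after round $t$ is locked, and $\Phi_t=0$ if it is open. This will turn out to be the unavoidable regret per round relative to $X^*$. Set
$$V=\mathbb EX^*-\mathbb E\Phi_1 .$$

Suppose that a lottery $p$ on all $K$ arms is played in a locked state. Pulling an old arm changes nothing. Pulling $i\in U$ leaves the state locked with probability $q_i$. Hence
$$
\mathbb E[\Phi_{t+1}-\Phi_t\mid\text{past}]=\sum_{i\in U}p_i\bigl(q_iL(U\setminus\{i\})-L(U)\bigr).\tag{2}
$$

**Proof of (a).** In a locked state every old arm pays at most $x$, so EAIR implies $\sum_{i\in U}p_i(\mu_i-x)\ge0$. The restriction of $p$ to $U$ is therefore zero or a positive multiple of a member of $P(U)$. By (1), the drift (2) is nonnegative. In open states the drift is zero. Thus $\mathbb E\Phi_t\ge\mathbb E\Phi_1$.

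Let $b_t$ be the best reward seen through round $t$. Given the history through that round, $X^*-b_t$ has mean $g(U)\ge L(U)$ in a locked state, and it is nonnegative in an open one. Therefore
$$\mathbb E[X^*-X_{A_t}]\ \ge\ \mathbb E[X^*-b_t]\ \ge\ \mathbb E\Phi_t\ \ge\ \mathbb E\Phi_1 .$$
So $\mathbb EX_{A_t}\le V$ in every round. ∎

**Computation.** The set $P(U)$ is a simplex cut by one half-space. Its vertices are the point masses on arms with $\mu_i\ge x$, and the lotteries of mean exactly $x$ on pairs with $\mu_j<x<\mu_i$. The linear minimum in (1) is attained at a vertex, so it costs $O(K^2)$ per pair $(x,U)$. For each $U$, the values
$$g(U)=\sum_{y=x}^{H-1}\Bigl(1-\prod_{i\in U}\Pr(X_i\le y)\Bigr)$$
cost $O(KH)$ for all $x$ together. The total is $O(2^KK^2H)$.

## 3. The mechanism, and proof of (b)

The **greedy** arm is the lowest-numbered maximizer of $m_i$. Let $\tau\ge1$ be a private random integer, independent of the rewards and of all other randomness.

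> **Mechanism $M_\tau$.** In round 1, recommend arm 1.
>
> **Wait** (rounds $2,\dots,\tau$). If $x<\mu_K$, recommend the greedy arm. Otherwise recommend arm 1.
>
> **Explore** (all later rounds). Toss a coin with heads probability $1/H$.
> - If the state is locked, ignore the coin. Draw from $p^U$ if $P(U)\ne\emptyset$, and otherwise recommend arm 1.
> - If the state is open, recommend arm $\min U$ when the coin shows heads and $U\neq\emptyset$. Otherwise recommend the greedy arm.

**Lemma.** $M_\tau$ is EAIR, and
$$SW_n\ge V-\frac{H\,\mathbb E\tau+(K-1)H^2}{n}.$$

**Proof.** Arm 1, the greedy arm and $p^U$ each satisfy EAIR. In an open state the greedy arm has posterior mean at least $x+1$, and $x+1\le H$. So the lottery that Explore uses there has mean at least $(1-1/H)(x+1)\ge x$.

If $x<\mu_K$, then $P(U)\neq\emptyset$ for every nonempty $U$, so $L\equiv0$. Otherwise, in locked states $M_\tau$ plays only arm 1 or $p^U$, and (2) vanishes. Hence $\mathbb E\Phi_t=\mathbb E\Phi_1$ for all $t$.

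Call a state **settled** if it is locked with $P(U)=\emptyset$, or open with $U=\emptyset$. Explore never leaves a settled state. Its expected regret there is $g(U)$ in the first case and $0$ in the second, so it equals the potential.

In an unsettled state, Explore pulls a new arm whenever the coin shows heads. Let $N$ be the number of tosses up to and including the $(K-1)$st head. Then the state is settled after round $\tau+N$, and $\mathbb EN=(K-1)H$.

Whether $t>\tau+N$ is known before round $t$. Since regret is at most $H$ and the potential is nonnegative,
$$\mathbb E[X^*-X_{A_t}]\le\mathbb E\Phi_1+H\Pr(t\le\tau+N).$$
Summing over $t\le n$ proves the lemma. ∎

Taking $\tau=1$ proves (b).

## 4. One random delay: proof of (c)

Define $\varepsilon$ and the law of $\tau$ by
$$\frac1\varepsilon=KH+\frac H\Delta,\qquad \Pr(\tau=K+s)=\varepsilon(1-\varepsilon)^s\quad(s=0,1,\dots).$$
Then $\mathbb E\tau\le K+KH+H/\Delta$, so the lemma gives EAIR and the welfare bound in (c).

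It remains to prove IC, which is clear in round 1. Fix $t\ge2$ and $i\ne j$, and put
$$D=(m_i-m_j)\mathbf 1\{A_t=i\}.$$
Conditioning on the mechanism's information shows that $\mathbb ED=\mathbb E[(X_i-X_j)\mathbf 1\{A_t=i\}]$. We must show that $\mathbb ED\ge0$.

### The default arm: $i=1$

We claim that $D\ge x-\mu_2$ always.

- If $x>\mu_2$, only arm 1 is ever pulled, so $D=x-\mu_j\ge x-\mu_2$.
- If $x\le\mu_2$, the claim is trivial unless $A_t=1$. Arm 1 is recommended only in locked states, and there $m_j\le\max(x,\mu_j)\le\mu_2$.

Hence $\mathbb ED\ge\mu_1-\mu_2>0$.

### The other arms: $i\ge2$

Every recommendation of arm $i$ is greedy, except possibly its first pull when that pull is made by Explore. Let $\tau+N_i$ be the round of that pull, with $N_i=\infty$ if there is none. Then $D\ge0$ unless $t=\tau+N_i$, and $D\ge-H$ always. This settles the case $t\le K$. For $t>K$ it gives
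$$
\mathbb ED\ \ge\ \Pr(\tau\ge t)\,\mathbb E[D\mid\tau\ge t]-H\Pr(\tau+N_i=t).\tag{3}
$$
We show that the first term is at least $\Delta\Pr(\tau\ge t)$, and that the subtracted term is at most the same quantity.

**The gain from waiting.** Condition on $\tau\ge t$. This does not change the law of the rewards, and it ensures $D\ge0$. Let $C$ be the event that $X_1,\dots,X_{i-1}$ are all below $\mu_K$. It is independent of $X_i$. On $C$, the mechanism pulls arms $1,\dots,i$ in the first $i$ rounds.

If $i=K$, then $C=\{Y<\mu_K\}$, and on $C$ all rewards are known. Hence $D\ge\mathbf 1_C(X_K-Y)$, and the right side has mean $\Delta$.

Suppose $i<K$. If $C$ holds and $X_i>\mu_i$, then every other posterior mean is at most $\mu_i$, so Wait stays on arm $i$. Hence $D\ge\mathbf 1_C(X_i-\mu_i)^+$. Since $X_i-\mu_i$ has mean zero,
$$\mathbb E[\mathbf 1_C(X_i-\mu_i)^+]=\mathbb E[\mathbf 1_C(\mu_i-X_i)^+]\ge\mathbb E(\mu_K-Y)^+=\Delta .$$
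The inequality holds pointwise, because $Y<\mu_K$ implies $C$ and $\mu_i-X_i\ge\mu_K-Y$.

**The loss from exploring.** Once Wait repeats an arm, it learns nothing and keeps repeating that arm. So Wait pulls no new arm after round $K$. Explore therefore starts from the same state whatever the value of $\tau$, and $N_i$ is independent of $\tau$.

For every $u\ge1$, the geometric law satisfies
$$\Pr(\tau=t-u)\le\varepsilon(1-\varepsilon)^{-u}\Pr(\tau\ge t).$$
Since $N_i\le N$ whenever $N_i$ is finite, summing over the values of $N_i$ gives
$$\Pr(\tau+N_i=t)\le\varepsilon\Pr(\tau\ge t)\,\mathbb E(1-\varepsilon)^{-N}.$$
Now $N$ is a sum of $K-1$ independent geometric variables on $\{1,2,\dots\}$ with mean $H$, and $K\varepsilon H<1$. Therefore
$$\mathbb E(1-\varepsilon)^{-N}=(1-\varepsilon H)^{-(K-1)}\le\frac1{1-K\varepsilon H}.$$
By the choice of $\varepsilon$,
$$H\Pr(\tau+N_i=t)\le\frac{H}{1/\varepsilon-KH}\Pr(\tau\ge t)=\Delta\Pr(\tau\ge t).$$

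So (3) gives $\mathbb ED\ge0$, and the theorem is proved. ∎

## 5. The same proof covers FEE

The GMDP of [1] first pulls arm 1. It then plays lotteries from $P(U)$ until the state is open or $P(U)$ is empty. Its reward at a terminal state $s$ is $\mathbb E[X^*\mid s]$ if $s$ is open, and $x$ if $s$ is locked. In both cases this equals $\mathbb E[X^*\mid s]-\Phi(s)$.

By (2), every policy started at a state $s$ after the first pull has value at most $\mathbb E[X^*\mid s]-\Phi(s)$. Equality holds if the policy always plays a minimizer in (1). The policy $\pi^*$ of [1] is chosen by backward induction over a subset of $P(U)$ that contains all the vertices. By induction on $|U|$, it plays minimizers. So $\pi^*$ is optimal from every state, which is Theorem 1 of [1]. Its initial value is $V$, so (a) is Theorem 2 of [1].

In locked states FEE follows $\pi^*$, and it recommends arm 1 once $P(U)$ is empty. In an open state with best observed reward $b$, it discards arms that cannot exceed $b$. It pulls a remaining arm $i$ with probability $1$ if $\mu_i\ge x$, and otherwise with probability
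$$\frac{b-x}{b-\mu_i}\ge\frac1H.$$
The remaining probability goes to the best observed arm, so the lottery has mean at least $x$. With discarded arms removed from $U$, the welfare argument of the lemma applies with $\tau=1$. Thus FEE satisfies (b), which gives Proposition 1 and Lemma 2 of [1].

## Appendix: two remarks on the original statement

Neither remark is used in the proof.

**The assumption $\mu_1>\mu_2$ is needed for FEE.** Let $K=2$, with both rewards uniform on $\{0,1,2,3\}$. Pulling arm 2, then arm 1, then the better arm forever is EAIR. FEE never pulls arm 2 when $X_1=2$, so it asymptotically loses $1/16$ per round.

**IC-FEE can fail to be IC with its stated phase length.** IC-FEE plays its first $K$ rounds as our IC mechanism does. It then uses phases of length $B=\lceil H/(\xi\gamma)\rceil+1$. Until FEE finishes exploring, one uniformly random agent per phase, the *explorer*, gets FEE's recommendation. The other agents get the greedy arm in open states and arm 1 in locked states. FEE is updated after every round.

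The proof in [1] asserts that arm $i$ is pulled in the first $K$ rounds whenever all other rewards are below $\mu_i-\xi$. This fails when $X_1\ge\mu_K$, as the following instance illustrates.

Let $r$ be a large integer and $H=3r$. Take:

- $X_1=r-1,\ r,\ 3r$ with probabilities $1/r,\ 1/2-1/r,\ 1/2$;
- $X_2$ uniform on $\{r-1,2r\}$;
- $X_3$ uniform on $\{r-1,r+3\}$;
- $X_4\in\{0,r+4\}$ with mean $r$.

Mix each law, with weight $r^{-3}$, with a fully supported law of the same mean. Then $\xi=1/2$ and $\gamma=1/(5r)$ are admissible, and $B=30r^2+1$. When $X_1=r$ we have $L\equiv0$, so all GMDP policies tie. Let $\pi^*$ pull arm 4 first in that case.

Let $t$ be the first round of the second phase. We bound $\mathbb E[(X_3-X_2)\mathbf 1\{A_t=3\}]$. Outcomes from the added components contribute $O(r^{-2})$, and we exclude them from now on. Then $X_3-X_2\le4$.

Suppose agent $t$ is not an explorer.

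- If $X_1=3r$, she gets arm 1.
- If $X_1=r$, arm 4 is known. Either it beats arm 3 or the state is locked, so she does not get arm 3.
- If $X_1=r-1$, either arm 2 is known to pay $2r$ or arm 4 is known. She can get arm 3 only if $X_4=0$.

The event $\{X_1=r-1,\ X_4=0\}$ has probability $O(r^{-2})$, as does the event that she is the explorer. So the positive contributions total $O(r^{-2})$.

On the other hand, with probability $1/4-o(1)$ we have $X_1=r$, $X_2=2r$, $X_4=r+4$, and the first explorer is not last in her phase. Then arms 4 and 2 are pulled in the first phase, and only arm 3 remains. By full support, FEE does not discard it. With probability $1/B$, agent $t$ is the explorer, gets arm 3, and loses at least $r-3$. Hence
$$\mathbb E[(X_3-X_2)\mathbf 1\{A_t=3\}]\le O(r^{-2})-\frac{1-o(1)}{120\,r}<0$$
for large $r$.
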